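\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathsf{R}}
\newcommand{\Lat}{\mathsf{L}}
\newcommand{\Tab}{\mathsf{Tab}}
\newcommand{\Ax}{\mathsf{AxTab}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{Relational lattices with renaming are finitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tables of a database form a \emph{relational lattice} under the
natural join and the inner union. The study of these lattices aims at
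a finite set of equations from which all equivalences of queries
follow. We obtain such a set by allowing columns to be renamed. After
adding the header constant and two unary operations to the lattice
signature, the algebra of finite tables has a finite equational basis,
and every model of this basis embeds into a product of algebras of
tables. In particular, the basis proves exactly those lattice equations
and quasiequations that hold in relational lattices. Two more equations
axiomatize difference, and so Codd's relational algebra over
unrestricted instances. We also prove two results on the original
signature. The lattices that embed into products of relational lattices
do not form a variety, which answers a question of Litak, Mikul\'as and
Hidders. The equational theory of relational lattices is
$\Pi^p_2$-complete.
\end{abstract}

\maketitle

\section{Introduction}

Most operations of Codd's relational algebra \cite{Codd} carry lists
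of attributes as parameters, or apply only to tables with suitable
headers. Its laws are therefore schemes with side conditions. Tropashko
\cite{Tro} proposed to start instead from two total operations without
parameters. The \emph{natural join} $x\land y$ glues the rows of $x$
and of $y$ that agree on the common columns. The \emph{inner union}
$x\vee y$ projects both tables on their common columns and collects the
resulting rows. With these operations, the tables with columns in $A$
and values in $D$ form the \emph{relational lattice} $\R(D,A)$. An
equation valid in these lattices is a rule for rewriting queries that
is correct for every database schema.

Spight and Tropashko \cite{ST} began the search for axioms. Litak,
Mikul\'as and Hidders \cite{LMH} proposed equations in the signature
extended with the \emph{header constant} $H$, the table with no columns
and no rows. They proved that the quasiequational theory in this
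signature is undecidable, and asked whether the subalgebras of products
of relational lattices form a variety. Santocanale \cite{San16}
described the dual of $\R(D,A)$ as an ultrametric space, and found
lattice equations that reflect the symmetry and the pairwise
completeness of this space. He then proved that embeddability of finite
lattices into relational lattices is undecidable, and that the
quasiequations of these lattices have no finite basis \cite{San17}.
The equational theory is decidable, by a triply exponential bound on
the size of countermodels \cite{San18}. The latter paper points to a
complete finite axiomatization as what is missing for applications to
query optimization.

We give such an axiomatization, at the price of one further feature of
query languages: taking a copy of a table under an alias. Suppose that
the name of a column can be prefixed by $0$ or by $1$. While
$x\land x=x$, the natural join of the aliased copies $0x$ and $1x$ is
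the square of $x$. Its diagonal is the table $\Delta x$, in which each
column of $x$ appears twice:
\[
x=\begin{array}{|l|}\hline \text{City}\\\hline \text{Lyon}\\
\text{Oslo}\\\hline\end{array}
\qquad
0x\land 1x=\begin{array}{|ll|}\hline 0\text{City}&1\text{City}\\\hline
\text{Lyon}&\text{Lyon}\\ \text{Lyon}&\text{Oslo}\\
\text{Oslo}&\text{Lyon}\\ \text{Oslo}&\text{Oslo}\\\hline\end{array}
\qquad
\Delta x=\begin{array}{|ll|}\hline 0\text{City}&1\text{City}\\\hline
\text{Lyon}&\text{Lyon}\\ \text{Oslo}&\text{Oslo}\\\hline\end{array}
\]
We add to $\land,\vee,H$ the operation $\Delta$, the projection $\pi$
on the columns with prefix $1$, and finitely many operations that
replace prefixes by prefixes. All of these can be expressed by just two
unary operations (Proposition~\ref{prop:two}). We then list a finite
set of equations, $\Ax$. Our main result, Theorem~\ref{thm:main}, states
that three classes of algebras coincide:
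\begin{enumerate}
\item the models of $\Ax$;
\item the algebras that embed into products of relational lattices with
renaming;
\item the variety generated by the algebra of finite tables.
\end{enumerate}
Thus $\Ax$ is a finite complete calculus for the equations of
relational lattices, and for their quasiequations as well. With two
more equations it covers all of Codd's algebra
(Corollary~\ref{cor:codd}).

The reason why renaming helps can be seen on the dual side. The
distance between two rows is the set of columns where they differ. It
was shown in \cite{San16} that lattice equations cannot force this
distance to be well defined. With aliases, a pair of rows is again a
row, and $\Delta x$ says that two rows of $x$ agree on its header.
Symmetry, the triangle inequality and pairwise completeness can then be
written down directly as equations. Well-definedness of the distance
becomes $\Delta(x\land y)=\Delta x\land\Delta y$. Finitely many
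equations suffice because the prefix replacements form a finitely
presented monoid. The use of pairing to obtain finite axiomatizations
goes back to Tarski \cite{TG}, and the use of finitely presented
monoids of substitutions to Sain \cite{Sain}; we compare with these
works in the last section.

Some extension of the signature is necessary for a representation
theorem of this kind. Theorem~\ref{thm:notvariety} exhibits a finite
lattice that satisfies all the equations of relational lattices, with
or without $H$, but embeds into no product of them. This answers the
question of \cite{LMH} in the negative. Finally,
Theorem~\ref{thm:complexity} improves the decidability result of
\cite{San18} to an exact classification: equivalence of queries built
from the natural join and the inner union is $\Pi^p_2$-complete.

Section~\ref{sec:prelim} fixes the notation, and
Section~\ref{sec:tables} defines the operations on tables. The
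equations and the main theorem are stated in Section~\ref{sec:axioms}.
We construct the dual of a model of $\Ax$ in Section~\ref{sec:dual},
and complete the proof in Section~\ref{sec:repr}.
Sections~\ref{sec:notvariety} and~\ref{sec:complexity} deal with the
original signature and do not depend on the main theorem.
Section~\ref{sec:concl} discusses related work and remaining questions.

\section{Some elementary notions on lattices and prefixes}
\label{sec:prelim}

Bounds are not part of the signature of lattices. We regard an
inequality $s\leq t$ as the equation $s\land t=s$. Filters and ideals
are non-empty, and prime ideals are proper. We use two standard facts
on distributive lattices. An ideal that is disjoint from a filter
extends to a prime ideal that is disjoint from it. Each prime ideal of
$B\times B$ has exactly one of the forms $P\times B$ and $B\times P$,
with $P$ a prime ideal of $B$.

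\begin{definition}
A \emph{binary set} is a set $A$ with two injections $a\mapsto 0a$ and
$a\mapsto 1a$ from $A$ to $A$, whose images are complementary. It is
\emph{graded} if there is a map $\deg:A\to\Z$ with
$\deg(0a)=\deg(1a)=\deg(a)+1$.
\end{definition}

Examples of binary sets are $\{0,1\}^\omega$, and $\N$ with $0a:=2a$
and $1a:=2a+1$. Words over $\{0,1\}$ act on a binary set by
composition; $\eps$ is the empty word. For each $n$, every element is
uniquely of the form $ub$ with $u$ a word of length $n$. So a function
$\varphi$ from the words of length $n$ to arbitrary words defines a map
$ub\mapsto\varphi(u)b$.

Let $M$ be the monoid of the maps of $\{0,1\}^\omega$ so obtained. We
call its elements \emph{renamings}; they need not be injective. The
\emph{depth} of a renaming is the least possible $n$, so the renamings
of depth $0$ are the words. Two functions $\varphi$ define the same
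renaming only if they coincide once extended to a common length by
$\varphi(ui):=\varphi(u)i$. Hence $M$ acts on every binary set.

For $\mu,\nu\in M$, let $[\mu,\nu]$ be the unique renaming with
$[\mu,\nu]0=\mu$ and $[\mu,\nu]1=\nu$. A renaming of positive depth is
of the form $[\mu,\nu]$ with $\mu,\nu$ of smaller depth. We put
$\nabla:=[\eps,\eps]$, so that $\nabla0=\nabla1=\eps$.

The monoid $M$ is Thompson's monoid $\operatorname{tot}M_{2,1}$. The
following result is due to Thompson. A proof, and an explicit
presentation, are given by de~Witt and Elliott.

\begin{theorem}[{\cite[Theorem 1.2]{dWE}}]
The monoid $M$ is finitely presented.
\end{theorem}

We fix a finite presentation of $M$ and call $G$ its set of generators.

\section{The relational lattices $\R(D,A)$ and their renamings}
\label{sec:tables}

Let $A$ be a set of columns and $D$ a non-empty set of values. A
\emph{table} is a pair $(X,T)$, where $X\subseteq A$ is the
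\emph{header} and $T\subseteq D^X$ is the set of \emph{rows}. The
lattice $\R(D,A)$ consists of all tables, with
\begin{align*}
(X,T)\land(Y,S)&:=(X\cup Y,\ \{f\in D^{X\cup Y}\mid f|_X\in T,\ f|_Y\in S\}),\\
(X,T)\vee(Y,S)&:=(X\cap Y,\ \{f|_{X\cap Y}\mid f\in T\cup S\}).
\end{align*}
Thus $(X,T)\leq(Y,S)$ if and only if $Y\subseteq X$ and $f|_Y\in S$ for
all $f\in T$. We put $H:=(\emptyset,\emptyset)$ and abbreviate
$x\land H$ by $hx$. Then $hx$ is the empty table with the header of
$x$, and $x\vee hy$ is the projection of $x$ on the columns that it
shares with $y$.

When $A$ is a binary set we define, for $\mu\in M$,
\begin{align*}
\mu(X,T)&:=(\mu X,\ \{g\in D^{\mu X}\mid (g\circ\mu)|_X\in T\}),\\
\pi(X,T)&:=(1^{-1}X,\ \{f\circ1\mid f\in T\}),\\
\Delta(X,T)&:=(0X\cup1X,\ \{g\in D^{0X\cup 1X}\mid g\circ0=g\circ1\in T\}).
\end{align*}
If $\mu$ gives the same name to several columns, then it selects the
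rows on which these columns agree. Let $\Omega$ be the finite signature
$\{\land,\vee,H,\pi,\Delta\}\cup G$. We write $\R^+(D,A)$ for the
resulting $\Omega$-algebra, a \emph{relational lattice with renaming}.
All its operations are monotone, and the header of a result depends
only on the headers of the arguments. The tables with finitely many
columns and finitely many rows form a subalgebra of $\R^+(\N,\N)$, the
\emph{algebra of finite tables} $\Tab$.

In terms, $\mu x$ stands for $\gamma_1\cdots\gamma_nx$, where
$\gamma_1\cdots\gamma_n$ is a chosen product of generators equal to
$\mu$. We write $\pi'x$ for $\pi[1,0]x$. This is the analogue of $\pi$
for the prefix $0$.

\begin{proposition}\label{prop:two}
There are two unary $\Omega$-terms $\sigma,\tau$ such that each unary
operation of $\Omega$ is a composite of $\sigma$ and $\tau$, uniformly
in all the algebras $\R^+(D,A)$.
\end{proposition}

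\begin{proof}
We adapt an argument of Banach \cite{Ban}. Let $o_1,\dots,o_k$ be the
unary operations of $\Omega$, and let $o_0x:=0x$. Each $o_jx$ has the
form $\pi[\alpha_j,\beta_j]\Delta x$: take $[1\mu,1\mu]$ for a renaming
$\mu$, $[\eps,\eps]$ for $\pi$, and $[10,11]$ for $\Delta$. Put
$c_0:=1$ and $c_j:=01^{j-1}0$ for $j\geq1$. None of these words is a
prefix of another, so some $\lambda\in M$ satisfies
$\lambda0c_j=\alpha_j$ and $\lambda1c_j=\beta_j$ for all $j\leq k$. Let
$\sigma x:=\pi\lambda\Delta x$ and $\tau x:=1x$. As
$\Delta cx=[0c,1c]\Delta x$ for every word $c$, we have
$\sigma c_jx=o_jx$. In particular $\sigma\tau x=0x$. Hence, for
$j\geq1$, $\sigma\tau^j\sigma\tau x=c_jx$ and
$o_j=\sigma^2\tau^j\sigma\tau$.
\end{proof}

Having a finite basis is invariant under term equivalence of finite
signatures. So our results on $\Omega$ also hold for the signature
$(\land,\vee,H,\sigma,\tau)$.

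\subsection*{The ultrametric description}
Sections~\ref{sec:notvariety} and~\ref{sec:complexity} use the
description of $\R(D,A)$ given in \cite{LMH,San16}. For $f,g\in D^A$,
let $\delta(f,g):=\{a\mid f(a)\neq g(a)\}$. For $\alpha\subseteq A$ and
$Y\subseteq D^A$, let $\pair{\alpha}Y$ be the set of those $f$ with
$\delta(f,g)\subseteq\alpha$ for some $g\in Y$. The map
$(X,T)\mapsto(A\setminus X,\{f\mid f|_X\in T\})$ identifies $\R(D,A)$
with the set of pairs $(\alpha,Y)$ such that $\pair{\alpha}Y=Y$. Then
$H=(A,\emptyset)$, and
\begin{equation}\label{eq:sdp}
\begin{aligned}
(\alpha,Y)\land(\beta,Z)&=(\alpha\cap\beta,\ Y\cap Z),\\
(\alpha,Y)\vee(\beta,Z)&=(\alpha\cup\beta,\ \pair{\alpha\cup\beta}(Y\cup Z)).
\end{aligned}
\end{equation}

\section{The equations}
\label{sec:axioms}

The set $\Ax$ consists of the axioms of lattices and of three groups of
equations. The first group concerns headers; laws of this kind appear
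already in \cite{ST,LMH}.
\begin{gather}
hz\land(x\vee y)=(hz\land x)\vee(hz\land y)\tag{Hd}\label{Hd}\\
z\land(x\vee y)=(z\land(x\vee hy))\vee(z\land(y\vee hx))\tag{Dist}\label{Dist}
\end{gather}
The second group concerns renaming and projection. It contains the
equation $\gamma_1\cdots\gamma_mx=\gamma'_1\cdots\gamma'_nx$ for each
defining relation $\gamma_1\cdots\gamma_m=\gamma'_1\cdots\gamma'_n$ of
$M$, and the following equations, where $\gamma$ ranges over $G$.
\begin{gather}
\gamma H=H,\qquad\gamma(x\land y)=\gamma x\land\gamma y\tag{Meet}\label{Meet}\\
\gamma(x\vee y)=\gamma(x\vee hy)\vee\gamma(y\vee hx)\tag{Join}\label{Join}\\
x\leq1\pi x,\qquad\pi(x\land1y)=\pi x\land y\tag{Proj}\label{Proj}\\
\gamma\pi x=\pi[0,1\gamma]x\tag{BC}\label{BC}\\
\pi0x=x\vee H,\qquad hx=h(0\pi'x\land1\pi x)\tag{Split}\label{Split}
\end{gather}
The third group concerns $\Delta$.
\begin{gather}
h\Delta x=h(0x\land1x)\tag{Dup}\label{Dup}\\
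\Delta(x\land y)=\Delta x\land\Delta y,\qquad\Delta(x\vee H)=0(x\vee H)\tag{Filt}\label{Filt}\\
\Delta0x=[00,10]\Delta x,\qquad\Delta1x=[01,11]\Delta x\tag{Nat}\label{Nat}\\
\nabla\Delta x=x,\qquad\Delta x\leq0x\tag{Refl}\label{Refl}\\
0\Delta x\land[00,1]\Delta x\leq[01,1]\Delta x\tag{Eucl}\label{Eucl}\\
\Delta y\land0(x\vee hy)\leq\Delta(x\vee hy)\tag{Leib}\label{Leib}\\
x\vee hy\leq\pi(0x\land\Delta(x\vee hy))\tag{Ext}\label{Ext}\\
0x\land1y\land\Delta(x\vee y)\leq\pi([0,10]\Delta x\land[0,11]\Delta y)\tag{PC}\label{PC}
\end{gather}

Let us first see what these equations say about tables.

\begin{proposition}\label{prop:sound}
The equations $\Ax$ hold in every algebra $\R^+(D,A)$.
\end{proposition}

\begin{proof}
Let $X,Y$ be the headers of $x,y$. A direct computation shows that the
two sides of each equality have the same header, and that in each
inequality the header on the left contains the one on the right. For
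instance, both headers are $\gamma(1^{-1}X)$ in \eqref{BC}, $X\cap Y$ in
\eqref{Ext}, and $0X\cup1Y$ in \eqref{PC}. This settles \eqref{Hd},
\eqref{Dup} and the second part of \eqref{Split}, whose sides have no
rows.

To compare rows, say that $f\in D^A$ satisfies $x$ if $f|_X$ is a row
of $x$. Let $\pair{f,g}\in D^A$ be the function with
$\pair{f,g}\circ0=f$ and $\pair{f,g}\circ1=g$. Then:
\begin{itemize}
\item $f$ satisfies $\mu x$ if and only if $f\circ\mu$ satisfies $x$;
\item $f$ satisfies $\pi x$ if and only if some $\pair{g,f}$ satisfies $x$;
\item $\pair{f,g}$ satisfies $\Delta x$ if and only if $f$ satisfies
$x$ and $f|_X=g|_X$.
\end{itemize}
Moreover a meet is a conjunction, and $x\vee y$ is the disjunction of
$x\vee hy$ and $y\vee hx$. These rules give \eqref{Dist}, the rest of
the second group, \eqref{Filt}, \eqref{Nat} and \eqref{Refl}.

Equation \eqref{Eucl} says that two functions which agree on $X$ with a
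row of $x$ agree with each other. Equation \eqref{Leib} says that
agreement on $Y$ implies agreement on $X\cap Y$. Equation \eqref{Ext}
says that each row of a projection of $x$ extends to a row of $x$.
Finally, \eqref{PC} is pairwise completeness: if $f$ and $g$ agree on
$X\cap Y$, then some function agrees with $f$ on $X$ and with $g$ on $Y$.
\end{proof}

We can now state the main result. Its proof occupies the next two
sections.

\begin{theorem}\label{thm:main}
For an $\Omega$-algebra $L$, the following are equivalent:
\begin{enumerate}
\item $L$ satisfies the finite set of equations $\Ax$;
\item $L$ embeds into a product of algebras of the form $\R^+(D,A)$;
\item $L$ belongs to the variety generated by $\Tab$.
\end{enumerate}
\end{theorem}

\section{Columns and rows of an abstract algebra}
\label{sec:dual}

In this section $L$ is a model of $\Ax$, and
$B:=\{X\in L\mid X\leq H\}$.

\begin{lemma}\label{lem:basic}
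\begin{enumerate}
\item $B$ is distributive and $h:L\to B$ is a lattice homomorphism.
\item $M$ acts on $L$, and \eqref{Meet} and \eqref{BC} hold for all
$\mu\in M$. If $hx=hy$, then $\mu(x\vee y)=\mu x\vee\mu y$.
\item All the operations are monotone. Renamings and $\pi$ commute
with $h$.
\item $x\leq0\pi'x\land1\pi x$, and $1x\leq1y$ implies $x\leq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from \eqref{Hd}. For (2), the defining relations yield the
action. A generator commutes with $h$ by \eqref{Meet}, and it preserves
$x\vee y$ when $hx=hy$ by \eqref{Join}. These properties and
\eqref{Meet} pass to composites. So does \eqref{BC}, because
$[0,1\mu][0,1\nu]=[0,1\mu\nu]$.

For (3), renamings and $\Delta$ preserve meets. If $x\leq y$, then
$x\leq1\pi y$, and so $\pi x=\pi(x\land1\pi y)=\pi x\land\pi y$. Also
$\pi(x\land H)=\pi(x\land1H)=\pi x\land H$. For (4), apply $[1,0]$ to
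$[1,0]x\leq1\pi'x$ to get $x\leq0\pi'x$, and apply $\nabla$ to
$1x\leq1y$.
\end{proof}

\subsection*{Columns}
Let $A$ be the set of pairs $(P,n)$, where $P$ is a prime ideal of $B$
and $n\in\Z$. For $x\in L$, put $\hd(x):=\{(P,n)\in A\mid hx\in P\}$.

\begin{lemma}\label{lem:columns}
$A$ has the structure of a graded binary set for which
\begin{align*}
\hd(x\land y)&=\hd(x)\cup\hd(y),&\hd(\mu x)&=\mu\hd(x),\\
\hd(x\vee y)&=\hd(x)\cap\hd(y),&\hd(\pi x)&=1^{-1}\hd(x),\\
\hd(H)&=\emptyset,&\hd(\Delta x)&=0\hd(x)\cup1\hd(x).
\end{align*}
Moreover, if $\Phi$ is a filter of $L$ and
$\hd(x)\subseteq\bigcup_{y\in\Phi}\hd(y)$, then $hy\leq hx$ for some
$y\in\Phi$.
\end{lemma}

\begin{proof}
The formulas on the left follow from Lemma~\ref{lem:basic}(1). If no
$y\in\Phi$ has $hy\leq hx$, then some prime ideal contains $hx$ and
avoids the filter generated by $h(\Phi)$. This proves the last claim.

Consider the monotone maps $X\mapsto(\pi'X,\pi X)$ from $B$ to
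$B\times B$ and $(Y,Z)\mapsto0Y\land1Z$ in the other direction. By
\eqref{Split} we have $X=0\pi'X\land1\pi X$. By \eqref{Proj} and
\eqref{Split}, $\pi(0Y\land1Z)=\pi0Y\land Z=Z$, and likewise
$\pi'(0Y\land1Z)=\pi(0Z\land1Y)=Y$. So the two maps are inverse lattice
isomorphisms. Therefore the prime ideals of $B$ form a binary set, with
\[
0P:=\{X\in B\mid\pi'X\in P\},\qquad1P:=\{X\in B\mid\pi X\in P\}.
\]
We put $i(P,n):=(iP,n+1)$ and $\deg(P,n):=n$.

By definition, $\hd(\pi x)=1^{-1}\hd(x)$ and
$\hd(\pi'x)=0^{-1}\hd(x)$. Our isomorphism sends $0hx$ to $(hx,H)$ and
$1hx$ to $(H,hx)$. So $\hd(\mu x)=\mu\hd(x)$ holds for $\mu=0,1$, and
hence for all words. For $\mu=[\mu_0,\mu_1]$, \eqref{Split} gives
$h\mu x=h(\mu_0\pi'x\land\mu_1\pi x)$. By induction on the depth,
\[
\hd(\mu x)=\mu_0(0^{-1}\hd(x))\cup\mu_1(1^{-1}\hd(x))=\mu\hd(x).
\]
The formula for $\Delta$ now follows from \eqref{Dup}.
\end{proof}

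\subsection*{Rows}
The next definition isolates some properties of $D^A$ that we used in
the proof of Proposition~\ref{prop:sound}.

\begin{definition}
A \emph{row space} for $L$ is a possibly empty set $U$, with a right
action of $M$ and a relation ${\models}\subseteq U\times L$. We require
that $f\mapsto(f0,f1)$ is a bijection from $U$ to $U\times U$, whose
inverse we write $\pair{f,g}$, and that:
\begin{enumerate}
\item[(R1)] $f\not\models H$, and $f\models x\land y$ if and only if
$f\models x$ and $f\models y$;
\item[(R2)] if $hx=hy$ and $f\models x\vee y$, then $f\models x$ or
$f\models y$;
\item[(R3)] $f\models\mu x$ if and only if $f\mu\models x$;
\item[(R4)] $f\models\pi x$ if and only if $\pair{g,f}\models x$ for
some $g\in U$.
\end{enumerate}
\end{definition}

Notice that $f[\mu,\nu]=\pair{f\mu,f\nu}$, and that $f\models x\leq y$
implies $f\models y$.

\begin{lemma}\label{lem:existence}
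If $hx\leq y$ and $x\not\leq y$, then some row space for $L$ has an
element $f$ with $f\models x$ and $f\not\models y$.
\end{lemma}

\begin{proof}
The requirements form a first-order theory, with a unary predicate for
each element of $L$. A finite part of this theory concerns only a
countable subalgebra of $L$. By compactness we can assume that $L$ is
countable.

Let $U$ be the quotient of $\N\times M$ obtained by identifying
$(m,\mu)$ with $(m+1,1\mu)$. Each element has exactly one
representative $(m,\mu)$ for each large enough $m$. Let
$(m,\mu)\nu:=(m,\mu\nu)$. Then $f\mapsto(f0,f1)$ is a bijection, with
$\pair{(m,\mu),(m,\nu)}=(m,[\mu,\nu])$.

We construct elements $z_m\in L$ such that
\[
z_0=x,\qquad z_{m+1}\leq1z_m,\qquad z_m\not\leq1^my.
\]
A \emph{task} is a triple $(f,w,w')\in U\times L\times L$ with
$hw=hw'$, or a pair $(f,w)\in U\times L$. List the tasks so that each
occurs infinitely often. At step $m$ we consider the $m$-th task.

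Suppose that it is $(f,w,w')$, with $f=(m,\mu)$ and
$z_m\leq\mu(w\vee w')$. By Lemma~\ref{lem:basic} and \eqref{Dist},
$z_m=(z_m\land\mu w)\vee(z_m\land\mu w')$. One of the two joinands, say
$z$, is not below $1^my$. We put $z_{m+1}:=1z$, which is not below
$1^{m+1}y$ by Lemma~\ref{lem:basic}(4).

Suppose that it is $(f,w)$, with $f=(m,\mu)$ and $z_m\leq\mu\pi w$. We
put $z_{m+1}:=[0,1\mu]w\land1z_m$. By \eqref{Proj} and \eqref{BC},
$\pi z_{m+1}=\mu\pi w\land z_m=z_m$. If we had $z_{m+1}\leq1^{m+1}y$,
then $z_m=\pi(z_{m+1}\land1^{m+1}y)\leq1^my$, a contradiction.

In all other cases we put $z_{m+1}:=1z_m$.

Let $f\models w$ mean that $z_m\leq\mu w$ for some representative
$(m,\mu)$ of $f$. The same then holds for all larger $m$. Condition
(R3) and the second part of (R1) are immediate. If $f\models H$, then
for some $m$ we have $z_m=hz_m\leq1^mhx\leq1^my$, which is false.
Condition (R2) holds by the tasks of the first kind. If
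$f\models\pi w$, then a task of the second kind gives
$(m+1,[0,1\mu])\models w$ with $f=(m,\mu)$, and this element is
$\pair{(m+1,0),f}$. The converse in (R4) follows from $w\leq1\pi w$.
Finally, $(0,\eps)\models x$ and $(0,\eps)\not\models y$.
\end{proof}

\subsection*{The distance}
Fix a row space $U$. Write $f\approx_xg$ if
$\pair{f,g}\models\Delta x$. For $a\in A$, write $f\sim_ag$ if
$f\approx_xg$ for some $x$ with $a\in\hd(x)$. We think of $f\sim_ag$ as
saying that $f$ and $g$ have the same entry in column $a$.

\begin{lemma}\label{lem:distance}
\begin{enumerate}
\item $\approx_x$ is an equivalence relation on $\{f\mid f\models x\}$.
\item $\sim_a$ is symmetric and transitive.
\item For $i\in\{0,1\}$, $f\sim_{ia}g$ if and only if $fi\sim_agi$.
\item If $f\models x$, and $f\sim_ag$ for all $a\in\hd(x)$, then
$f\approx_xg$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{Refl}, $f\approx_xg$ implies $f\models x$, and the latter
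is equivalent to $f\approx_xf$. By \eqref{Eucl}, evaluated at
$\pair{\pair{f,g},e}$, the relations $f\approx_xg$ and $f\approx_xe$
imply $g\approx_xe$. Taking $e=f$ gives symmetry, and transitivity
follows.

(2) If $a\in\hd(x)\cap\hd(y)$, then $a\in\hd(x\vee y)$, and
$\approx_{x\vee y}$ contains both $\approx_x$ and $\approx_y$. Now use
(1).

(3) By \eqref{Nat}, $f\approx_{ix}g$ if and only if $fi\approx_xgi$.
This gives the implication from right to left. Conversely, suppose that
$f\approx_yg$ with $ia\in\hd(y)$. Let $x$ be $\pi'y$ if $i=0$, and
$\pi y$ if $i=1$. Then $a\in\hd(x)$ and $y\leq ix$, so
$f\approx_{ix}g$ and $fi\approx_xgi$.

(4) By \eqref{Filt}, the set $\Phi:=\{y\mid f\approx_yg\}$ contains
$x\vee H$ and is a filter. By Lemma~\ref{lem:columns}, $hy\leq hx$ for
some $y\in\Phi$. Then $x\vee hy=x$, and \eqref{Leib} gives
$f\approx_xg$.
\end{proof}

We can now turn the elements of $U$ into actual rows.

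\begin{lemma}\label{lem:values}
There are a non-empty set $D$ and partial functions $\hat f$ from $A$
to $D$, for $f\in U$, with the following properties.
\begin{enumerate}
\item $\widehat{f\mu}=\hat f\circ\mu$ for all $\mu\in M$.
\item Let $f\models x$. Then $\hat f$ is defined on $\hd(x)$. Moreover,
$f\approx_xg$ if and only if $\hat g$ is defined and agrees with
$\hat f$ on $\hd(x)$. In that case $g\models x$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{cell} is a pair $(f,a)$ with $f\sim_af$. Put $(f,a)\simeq(g,b)$
if there are $c\in A$ and words $u,v$ such that $a=uc$, $b=vc$ and
$fu\sim_cgv$. This relation on cells is reflexive and symmetric. If
$(u,v,c)$ is a witness and $c=ic'$, then $(ui,vi,c')$ is a witness too,
by Lemma~\ref{lem:distance}(3). So, given witnesses $(u,v,c)$ for
$(f,a)\simeq(g,b)$ and $(v',w,c')$ for $(g,b)\simeq(e,d)$, we can assume
that $v$ and $v'$ have the same length. Then $v=v'$ and $c=c'$, and
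$(u,w,c)$ witnesses $(f,a)\simeq(e,d)$. Thus $\simeq$ is an equivalence
relation.

Let $D$ be a non-empty set containing all its classes, and let
$\hat f(a)$ be the class of $(f,a)$ whenever this pair is a cell. Since
$A$ is graded, $uc=vc$ implies that $u,v$ have the same length, and so
that $u=v$. By Lemma~\ref{lem:distance}(2,3), $\hat f(a)$ and
$\hat g(a)$ are therefore defined and equal exactly when $f\sim_ag$.
Now (2) follows from Lemma~\ref{lem:distance}(1,4).

The pair $(fi,a)$ is a cell if and only if $(f,ia)$ is one, and then
the two are equivalent. So (1) holds for words. For a general $\mu$,
write $a=ub$ with $u$ so long that $\mu u$ is a word. Then
$\widehat{f\mu}(ub)=\widehat{f\mu u}(b)=\hat f(\mu ub)$.
\end{proof}

\section{Representation and completeness}
\label{sec:repr}

\begin{proposition}\label{prop:hom}
Let $U$ be a row space for a model $L$ of $\Ax$. With $A$ and $D$ as
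above, the formula
\[
\rho(x):=\bigl(\hd(x),\ \{\hat f|_{\hd(x)}\mid f\models x\}\bigr)
\]
defines a homomorphism $\rho:L\to\R^+(D,A)$.
\end{proposition}

\begin{proof}
The headers are correct by Lemma~\ref{lem:columns}, so we only compare
rows. We use Lemma~\ref{lem:values} throughout. The constant $H$ is
preserved by (R1), and $\pi$ is preserved by (R4). The operation
$\Delta$ is preserved because $\pair{f,g}\models\Delta x$ holds exactly
when $f\models x$ and $\hat f,\hat g$ agree on $\hd(x)$.

\emph{Meets.} Every row of $\rho(x\land y)$ is a row of
$\rho(x)\land\rho(y)$. Conversely, let $f\models x$ and $g\models y$,
with $\hat f$ and $\hat g$ agreeing on $\hd(x)\cap\hd(y)$. Then
$f\approx_{x\vee y}g$, so $\pair{f,g}$ satisfies the left side of
\eqref{PC}. By (R4), there is $e$ with $e\approx_xf$ and $e\approx_yg$.
Thus $e\models x\land y$, and $\hat e$ extends the two given rows.

\emph{Joins.} Every row of $\rho(x)\vee\rho(y)$ is a row of
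$\rho(x\vee y)$. Conversely, let $f\models x\vee y$. The elements
$x\vee hy$ and $y\vee hx$ have the same image under $h$, and their join
is $x\vee y$. By (R2) we can assume that $f\models x\vee hy$. By
\eqref{Ext} and (R4), there is $g\models x$ with
$g\approx_{x\vee hy}f$. So $\hat f$ agrees on $\hd(x\vee y)$ with a row
of $\rho(x)$.

\emph{Renamings.} We prove $\rho(\mu x)=\mu\rho(x)$ by induction on the
depth of $\mu$. By (R3), every row of $\rho(\mu x)$ is a row of
$\mu\rho(x)$. Conversely, let $r$ be a row of $\mu\rho(x)$, so that
$r\circ\mu=\hat f$ on $\hd(x)$ for some $f\models x$. It is enough to
find $g$ such that $\hat g$ extends $r$. Indeed, $\widehat{g\mu}$ then
agrees with $\hat f$ on $\hd(x)$, whence $g\mu\models x$ and
$g\models\mu x$.

If $\mu$ is a word of length $n$, take $g:=f\nabla^n$, so that
$g\mu=f$. Otherwise write $\mu=[\mu_0,\mu_1]$, and put $x_0:=\pi'x$ and
$x_1:=\pi x$. Then $fi\models x_i$, and $r\circ\mu_i=\widehat{fi}$ on
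$\hd(x_i)$. So $r$ is a row of $\mu_0\rho(x_0)\land\mu_1\rho(x_1)$. By
induction this table is $\rho(\mu_0x_0\land\mu_1x_1)$, which provides
$g$.
\end{proof}

It remains to pass from arbitrary tables to finite ones.

\begin{proposition}\label{prop:finite}
If $A$ is a graded binary set, then every inequality $s\leq t$ that
holds in $\Tab$ holds in $\R^+(D,A)$.
\end{proposition}

\begin{proof}
We show $s(\bar x)\leq t(\bar x)$ for increasingly general tuples
$\bar x$ of tables.

\emph{Finitely many columns and rows.} Let $F$ be the finite set of
columns occurring in the values of the subterms of $s$ and $t$. Let
$N\geq1$ bound the depths of the generators, and choose $m$ such that
$\deg(a)\geq m+N$ for all $a\in F$. There are distinct $b_1,\dots,b_k$
of degree $m$ such that each $a\in F$ is of the form $wb_j$, with $w$
of length at least $N$. Choose distinct positive integers
$n_1,\dots,n_k$ with the same number of binary digits. Both
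$(w,j)\mapsto wb_j\in A$ and $(w,j)\mapsto wn_j\in\N$ are injective, so
$wb_j\mapsto wn_j$ is a well defined injection. On $F$ it preserves
the first letter, and it commutes with $0$, $1$ and the generators.
Together with an injection into $\N$ of the values that occur, it
carries the evaluation of $s$ and $t$ to an evaluation in $\Tab$. Hence
$s(\bar x)\leq t(\bar x)$.

\emph{Finitely many rows.} These tables form a subalgebra. For a finite
$F\subseteq A$, let $x^F:=x\vee(F,\emptyset)$ be the projection of $x$
on its columns in $F$. We have $x\leq x^F$, and $x^F$ decreases as $F$
grows. We claim that for each term $r$ and each finite $E\subseteq A$
there is a finite $F$ with
\begin{equation}\label{eq:cont}
r(\bar x^F)\leq r(\bar x)^E.
\end{equation}
By monotonicity and induction, it is enough to consider the basic
operations. For $\vee$, $\pi$ and $\Delta$, take $E$, $1E$ and
$\nabla E$ respectively. For $x\land y$, add to $E$ a column of
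disagreement for each pair of rows of $x$ and $y$ that cannot be glued.
For $\mu(X,T)$, put in $F$ a preimage in $X$ of each element of
$E\cap\mu X$. For each $f\in T$ that does not factor through $\mu|_X$,
also put in $F$ two columns $a,a'\in X$ with $\mu a=\mu a'$ and
$f(a)\neq f(a')$. In both cases, each row computed from the projected
tables is a restriction of a row computed from the original ones. This
proves \eqref{eq:cont}.

Consequently, for each finite $E$ and a suitable $F$,
\[
s(\bar x)\leq s(\bar x^F)\leq t(\bar x^F)\leq t(\bar x)^E.
\]
So the header of $s(\bar x)$ contains that of $t(\bar x)$. A row of
$s(\bar x)$ that differed from each of the finitely many rows of
$t(\bar x)$ would already do so on some finite $E$. Hence
$s(\bar x)\leq t(\bar x)$.

\emph{Arbitrary tables.} By induction on $s$, each row of $s(\bar x)$
is a row of $s(\bar y)$, for some $\bar y$ obtained from $\bar x$ by
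keeping the headers and finitely many rows. For any such $\bar y$ we
have $s(\bar y)\leq t(\bar y)\leq t(\bar x)$, and $s(\bar y)$ has the
header of $s(\bar x)$. The conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:sound}, each of (2) and (3) implies (1).
Assume (1), and let $x\not\leq y$ in $L$. We find a row space whose
homomorphism $\rho$ satisfies $\rho(x)\not\leq\rho(y)$.

If $hx\not\leq y$, then $\hd(y)\not\subseteq\hd(x)$, by the last claim
of Lemma~\ref{lem:columns} applied to the filter generated by $x$. In
this case the empty row space will do. If $hx\leq y$, take $U$ and $f$
from Lemma~\ref{lem:existence}. If we had $\rho(x)\leq\rho(y)$, then
$\hat f$ would agree on $\hd(y)$ with $\hat g$ for some $g\models y$.
By Lemma~\ref{lem:values} this gives $f\models y$, which is false.

So $L$ embeds into a product of algebras $\R^+(D,A)$ with $A$ graded.
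This proves (2) and, by Proposition~\ref{prop:finite}, also (3).
\end{proof}

\begin{corollary}
An equation or a quasiequation in the signature $(\land,\vee)$, or
$(\land,\vee,H)$, holds in all relational lattices if and only if it is
a consequence of $\Ax$.
\end{corollary}

\begin{proof}
Every set $A$ injects into the binary set $\N\times A$, so $\R(D,A)$
embeds into a reduct of $\R^+(D,\N\times A)$. Hence the consequences of
$\Ax$ hold in $\R(D,A)$. The converse follows from
Theorem~\ref{thm:main}, since quasiequations are preserved by products
and subalgebras.
\end{proof}

\subsection*{Difference and Codd's algebra}
Let $x-y$ be the table with the header of $x$ whose rows are the rows
of $x$ that cannot be glued to any row of $y$. On tables with the same
header, this is the usual difference. Spight and Tropashko \cite{ST}
noticed that it can be defined by equations. Writing $x\ltimes y$ for
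$(x\land y)\vee hx$, we use
\begin{equation}
(x-y)\vee(x\ltimes y)=x,\qquad(x-y)\land(x\ltimes y)=hx.
\tag{Diff}\label{Diff}
\end{equation}

By a \emph{query} we mean a well-typed expression with attributes in
$\N$, built from relation symbols by natural join, union, difference,
projection, renaming, and selection on the equality of two attributes.
We translate a query $Q$ into a term $Q^*$. Fix a variable $c$, put
$b_j:=1^j0$, and for a finite $J\subseteq\N$ put
$H_J:=H\land\bigwedge_{j\in J}b_jc$. If $c$ has header $C$, then the
header of $H_J$ is the disjoint union of the sets $b_jC$. So the tables
$x$ with $hx=H_J$ are exactly the relations with attributes $J$ and
values in $D^C$. On such tables, the first three operations are
$\land$, $\vee$ and $-$. Projection on $J'$ is $x\vee H_{J'}$. Renaming
each $j$ to $j'$ is given by any $\mu\in M$ with $\mu b_j=b_{j'}$ for
$j\in J$. Selection on $j=k$ is $x\land[b_j,b_k]\Delta\pi'\pi^jx$.

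\begin{corollary}\label{cor:codd}
The models of $\Ax$ and \eqref{Diff} are exactly the algebras that
embed into products of the algebras $(\R^+(D,A),-)$. Two queries
$Q_1,Q_2$ of the same type agree on all instances, finite or infinite,
if and only if $Q_1^*=Q_2^*$ follows from these equations and from the
hypotheses $hx=H_J$, one for each relation symbol $x$ with attributes
$J$.
\end{corollary}

\begin{proof}
In a relational lattice, $x-y$ is the only solution of \eqref{Diff}.
Indeed, the two equations force a solution to have the header of $x$,
and then to be the complement of $x\ltimes y$ within $x$. So every
$\Omega$-homomorphism from a model of \eqref{Diff} to $\R^+(D,A)$
preserves difference, and the first claim follows from
Theorem~\ref{thm:main}.

Hence $Q_1^*=Q_2^*$ follows from the hypotheses if and only if the
queries agree on all instances with values in a set of the form $D^C$.
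Taking $C$ to be a singleton, we obtain all instances.
\end{proof}

For queries without difference, agreement on all instances is the same
as agreement on finite ones. With difference, agreement on finite
instances is not recursively enumerable, by Trakhtenbrot's theorem, so
infinite instances cannot be left out.

\section{A lattice in the variety with no representation}
\label{sec:notvariety}

We return to the signature $(\land,\vee,H)$ and show that no set of
equations, finite or infinite, can play the role of $\Ax$ there.

A \emph{frame} is a set with three equivalence relations
$R_1,R_2,R_3$; its elements are called states. For
$\alpha\subseteq\{1,2,3\}$, let $\pair{\alpha}Y$ be the closure of $Y$
under the relations $R_n$ with $n\in\alpha$. The pairs $(\alpha,Y)$
with $\pair{\alpha}Y=Y$ form a lattice $\Lat(\FF)$ under the operations
\eqref{eq:sdp}, and we put $H:=(\{1,2,3\},\emptyset)$. In a
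\emph{product frame} $V_1\times V_2\times V_3$, the relation $R_n$
holds between triples that differ at most in the $n$-th coordinate. A
\emph{$p$-morphism} is a map that sends each $R_n$-class onto an
$R_n$-class. We use the following special case of results of
Santocanale.

\begin{theorem}[\cite{San17}]\label{thm:san}
Let $\FF$ be a finite connected frame in which no $R_n$ is the
identity. Then $\Lat(\FF)$ is subdirectly irreducible. It embeds, as a
lattice, into a relational lattice if and only if there is a surjective
$p$-morphism from a product frame to $\FF$.
\end{theorem}

Let $C:=\{0,1,2\}$ and $K:=C\times C$. Take new symbols: $\bar\imath$
for each $i\in C$, $\bar\jmath$ for each function $j:C\to C$, and $*$.
The states of our frame $\FF$ are triples of two kinds.
\begin{itemize}
\item A \emph{plain} state is a triple $(k,m,n)\in K\times C\times C$
with $k\neq(m,n)$.
\item A \emph{marked} state is a triple of one of the forms $(k,*,*)$,
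$(k,\bar\imath,*)$, $(k,*,\bar\jmath)$ with $k\in K$, or of the form
$((j(i),i),\bar\imath,\bar\jmath)$.
\end{itemize}
Two states are related by $R_n$ if their $n$-th coordinates are equal.
Each state is $R_1$-related to some $(k,*,*)$, and the latter states
are all $R_2$-related and $R_3$-related. So Theorem~\ref{thm:san}
applies to $\FF$.

\begin{theorem}\label{thm:notvariety}
The finite algebra $\Lat(\FF)$ satisfies every equation in
$(\land,\vee,H)$ that holds in all relational lattices. It has no
lattice embedding into a product of relational lattices. So, with or
without $H$, the algebras that embed into such products do not form a
variety.
\end{theorem}

The theorem follows from Theorem~\ref{thm:san} and the next two lemmas.

\begin{lemma}
There is no surjective $p$-morphism $\psi$ from a product frame to $\FF$.
\end{lemma}

\begin{proof}
Such a map has the form
$\psi(a,b,c)=(\psi_1(b,c),\psi_2(a,c),\psi_3(a,b))$. The kind of a
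state can be read from either of its last two coordinates, so the kind
of $\psi(a,b,c)$ depends only on $a$. Choose $(a,b,c)$ with image of
the form $(k,*,*)$. This state is $R_3$-related to each
$(k,\bar\imath,*)$ and $R_2$-related to each $(k,*,\bar\jmath)$. So
there are $c_i$ with $\psi_2(a,c_i)=\bar\imath$ and $b_j$ with
$\psi_3(a,b_j)=\bar\jmath$. It follows that $\psi_1(b_j,c_i)=(j(i),i)$
for all $i,j$.

Now choose $a'$ of the plain kind. Let $j$ be the function
$l\mapsto\psi_2(a',c_l)$, and let $i:=\psi_3(a',b_j)$. Then
$\psi(a',b_j,c_i)=((j(i),i),j(i),i)$, which is not a state.
\end{proof}

\begin{lemma}
Every inequality $s\leq t$ in $(\land,\vee,H)$ that holds in
$\R(\N,\{1,2,3\})$ holds in $\Lat(\FF)$.
\end{lemma}

\begin{proof}
Fix a state $w_0$. We unravel $\FF$ from $w_0$ into a graph, label all
the pairs of vertices of different sorts by sets, and use these sets to
compare the two lattices.

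\emph{The graph.} Its vertices have three sorts $V_1,V_2,V_3$, and its
edges join vertices of different sorts. Each triangle
$(a,b,c)\in V_1\times V_2\times V_3$ carries a state, whose coordinates
label the edges $bc$, $ac$ and $ab$, in this order. Start from a
triangle $f_0$ carrying $w_0$, and repeat the following for $\omega$
rounds. For each triangle $f$ carrying $w$, each $n$, and each $w'$
with $wR_nw'$, add a new vertex of sort $n$. Join it to the two
vertices of $f$ of the other sorts, and let the new triangle carry $w'$.

Each $V_n$ is countably infinite. All the triangles through a vertex
$a\in V_1$ carry states of the same kind, which we call the kind of
$a$. A new vertex is always attached to the two ends of an edge.
Therefore any three mutually adjacent vertices form one of our
triangles, and every cycle of length at least $4$ has a chord. By
considering a shortest walk, we deduce:
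\begin{itemize}
\item[($\star$)] two distinct neighbours of a vertex $a$ are adjacent
if they are joined by a walk whose inner vertices are neither equal nor
adjacent to $a$.
\end{itemize}
Call $b\in V_2$ and $c\in V_3$ \emph{close} to each other if they have
a common neighbour. This is the case if they are adjacent. If they are
close and not adjacent, then their common neighbour is unique, by
($\star$). Also, if $u\in V_2\cup V_3$ is not adjacent to $a\in V_1$,
then at most one neighbour of $a$ is close to $u$. Indeed, two such
neighbours $v\neq v'$ would have the same sort, yet ($\star$) would
apply to a walk $v,a',u,a'',v'$.

\emph{The sets.} For vertices $u,v$ of different sorts, we define a set
$N(u,v)=N(v,u)$. If they are adjacent, it consists of the label of
their edge. For non-adjacent vertices we proceed as follows.
\begin{itemize}
\item If $b\in V_2$ and $c\in V_3$ have the common neighbour $a$, then
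$N(b,c):=\{k\}$, for some $k$ that forms a state with the labels of
$ac$ and $ab$. If they are not close, then $N(b,c):=K$.
\item If $a\in V_1$ is marked, then $N(a,u):=\{*\}$.
\item If $a\in V_1$ is plain and some neighbour $v$ of $a$ is close to
$u$, then $N(a,u)$ consists of the elements of $C$ that form a state
with the singletons $N(u,v)$ and $N(a,v)$. If there is no such $v$,
then $N(a,u):=C$.
\end{itemize}
Two of the forbidden triples $((m,n),m,n)$ never differ in just one
coordinate. So in the last case $N(a,u)$ has at least two elements.

For $f=(a,b,c)\in V_1\times V_2\times V_3$, let $S(f)$ be the set of
states in $N(b,c)\times N(a,c)\times N(a,b)$. We claim that
\emph{$S(f)$ projects onto each of the three factors}. (In constraint
satisfaction, this property is called path consistency.) Every triple
of the product is a state in each of the following cases:
\begin{itemize}
\item $a$ is adjacent to both $b$ and $c$;
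\item $a$ is marked and is not adjacent to both;
\item $a$ is plain and adjacent to exactly one of $b,c$, and $b,c$ are
close.
\end{itemize}
In the remaining cases $a$ is plain, and two of the factors have at
least two elements. After fixing an element of any factor, we can still
vary a single other coordinate and so avoid the forbidden triples. This
proves the claim.

If $f$ and $g$ differ only in the $n$-th coordinate, then their $n$-th
factors are the same. So each state in $S(f)$ is $R_n$-related to a
state in $S(g)$. Changing one coordinate at a time, we get:
\begin{equation}\label{eq:sim}
\delta(f,g)\subseteq\alpha\quad\text{implies}\quad
S(f)\subseteq\pair{\alpha}S(g).
\end{equation}
If $g$ is a triangle, then $S(g)$ consists of the state that it carries.

\emph{The comparison.} Identify $V_1\times V_2\times V_3$ with $\N^3$.
Given a valuation $x\mapsto(\alpha_x,Y_x)$ in $\Lat(\FF)$, let $T_x$ be
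the set of triangles that carry a state of $Y_x$. Give $x$ the value
$(\alpha_x,\pair{\alpha_x}T_x)$ in $\R(\N,\{1,2,3\})$. The values
$(\alpha_r,Y_r)$ and $(\alpha_r,Z_r)$ of a term $r$ in the two lattices
have the same first component. By induction on $r$:
\begin{enumerate}
\item[(i)] a triangle that carries a state of $Y_r$ belongs to $Z_r$;
\item[(ii)] if $f\in Z_r$, then $S(f)\subseteq Y_r$.
\end{enumerate}
Both are clear for $H$ and for meets, and (i) is clear for variables.
For joins, (i) holds because paths in $\FF$ lift to paths of triangles.
For variables and joins, (ii) follows from \eqref{eq:sim}.

By hypothesis, $\alpha_s\subseteq\alpha_t$ and $Z_s\subseteq Z_t$. If
$w_0\in Y_s$, then $f_0\in Z_s$ by (i), and so $w_0\in Y_t$ by (ii). As
$w_0$ was arbitrary, $Y_s\subseteq Y_t$.
\end{proof}

\section{Complexity of the word problem}
\label{sec:complexity}

Sagiv and Yannakakis \cite{SY} proved that equivalence of queries built
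from selection, projection, join and union is $\Pi^p_2$-complete, when
the headers are part of the input. In a lattice equation the headers
are universally quantified instead. For the upper bound we must
therefore limit the number of columns. For the lower bound we need a
reduction that is correct for all headers.

\begin{theorem}\label{thm:complexity}
The equational theory of relational lattices is $\Pi^p_2$-complete,
both in the signature $(\land,\vee)$ and in the signature
$(\land,\vee,H)$.
\end{theorem}

\begin{proof}
We use the ultrametric description. If a term $r$ has the value
$(\alpha,Y)$, we write $\alpha(r)$ for $\alpha$, and $f\models r$ for
$f\in Y$.

\emph{Upper bound.} Present a valuation by pairs $(\alpha_x,T_x)$, the
value of $x$ being $(\alpha_x,\pair{\alpha_x}T_x)$. In the syntax tree
of a term $r$, hang a new leaf under each occurrence of a variable $x$,
and label its edge by $\alpha_x$. Label the edges under a meet by
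$\emptyset$, and those under a join $r'$ by $\alpha(r')$. The root and
the new leaves are the \emph{terminals}. For terminals $e,e'$, let
$\ell(e,e')$ be the union of the labels on the path between them.

Fix $f\in D^A$. A \emph{plan} for $r$ is a subtree that contains the
root, one child of each of its joins, all the children of its other
nodes, and no occurrence of $H$. A plan also assigns $f$ to the root,
and a member of $T_x$ to each of its leaves under $x$. It
\emph{succeeds} if $\delta(g,g')\subseteq\ell(e,e')$ whenever it
assigns $g,g'$ to $e,e'$.

We claim that $f\models r$ if and only if some plan succeeds. By
\eqref{eq:sdp}, $f\models r$ means that the assignment of some plan
extends to all its nodes, with the distance across each edge included
in its label. Such an extension can be chosen separately in each column
$a$. It must be constant on the components that remain after deleting
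the edges whose label contains $a$. So it exists exactly when the plan
succeeds.

Suppose that $s\leq t$ fails, and let $n$ be the total size of the two
terms. If $\alpha(s)\not\subseteq\alpha(t)$, then the inequality fails
with a single column and no rows. Otherwise, let $f\models s$ and
$f\not\models t$. Fix a successful plan for $s$, and delete from the
sets $T_x$ all the functions that it does not use. Including $f$, at
most $n+1$ functions remain. For any two terminals $e,e'$ of $t$ and
any two remaining functions $g,g'$ with
$\delta(g,g')\not\subseteq\ell(e,e')$, choose a column that witnesses
this. Restrict the valuation and $f$ to the $O(n^4)$ chosen columns.
The plan for $s$ still succeeds, and every plan for $t$ still fails.
Each column contains at most $n+1$ values.

So a failure is witnessed by a valuation and a function of polynomial
size, and by a successful plan for $s$, such that all the plans for $t$
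fail. This is a $\Sigma^p_2$ condition.

\emph{Lower bound.} Consider the following problem. We are given a
finite set $P$, partitioned into blocks, and a non-empty family
$\mathcal C$ of non-empty subsets of $P$. A \emph{solution} is a set
that meets each member of $\mathcal C$ exactly once. We ask whether
every transversal of the partition contains a solution.

This problem is $\Pi^p_2$-hard, by a reduction from
$\forall\exists$-3SAT \cite{Sto} with the usual gadget for one-in-three
satisfiability. Let $P$ consist of the literals and of four new
elements $a,b,c,d$ for each clause. Put in $\mathcal C$ the pairs of
complementary literals and, for each clause $l_1\vee l_2\vee l_3$, the
sets $\{\neg l_1,a,b\}$, $\{l_2,b,c\}$ and $\{\neg l_3,c,d\}$. A truth
assignment extends to a set meeting these three exactly once if and
only if it satisfies the clause. The two literals of each universal
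variable form a block, and all the other blocks are singletons.

Given an instance, take variables $u,v$, $y_p$ for $p\in P$, and $z_p$
for $p\in P\sqcup\{0\}$. Put
\[
x_p:=z_p\land(u\vee v),\qquad
o:=\bigvee_{p\in P\sqcup\{0\}}\bigl((z_p\land u)\vee(z_p\land v)\bigr).
\]
First components are computed in a distributive lattice, so
$\alpha(x_p)\subseteq\alpha(o)$ under every valuation. With $E$ ranging
over the blocks, put
\begin{gather*}
s:=\bigwedge_E\ \bigvee_{p\in E}\bigl(x_0\land(x_p\vee y_p)\bigr),\qquad
t_C:=o\vee\bigvee_{p\in C}x_p\vee\bigvee_{q\in P\setminus C}y_q,\\
t:=o\vee\bigvee_{p\in P}y_p\vee\bigwedge_{C\in\mathcal C}t_C.
\end{gather*}
We show that $s\leq t$ is valid if and only if the instance is positive.

Suppose that the instance is positive, and fix a valuation. We have
$\alpha(s)\subseteq\alpha(x_0)\subseteq\alpha(t)$. Let $f\models s$ and
put $\beta_p:=\alpha(o\vee y_p)$. Each block contains some $p$ for
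which there is $g_p$ with $\delta(f,g_p)\subseteq\beta_p$, and with
$g_p\models x_p$ or $g_p\models y_p$. If $g_p\models y_p$ ever occurs,
then $f\models o\vee y_p$, and so $f\models t$. Otherwise, let $S$ be a
solution among the chosen elements. Define $g(a):=g_p(a)$ for some
$p\in S$ with $a\in\beta_p$, and $g(a):=f(a)$ if there is no such $p$.
Then $\delta(f,g)\subseteq\alpha(t)$. Let $C\in\mathcal C$, with
$S\cap C=\{p\}$. A column $a\notin\alpha(t_C)$ lies in no $\beta_q$
with $q\in S\setminus\{p\}$. Hence $g(a)=g_p(a)$, whether or not
$a\in\beta_p$. So $g\models t_C$ for all $C$, and $f\models t$.

Suppose conversely that $s\leq t$ is valid, and let $Q$ be a
transversal. Take $A:=P\sqcup\{*\}$ and $D:=\{0,1\}$. Let $f$ be the
zero function, and $g_p$ the characteristic function of $\{p\}$. Put
\[
u:=(\emptyset,\{g\mid g(*)=1\}),\quad v:=(\{*\},\emptyset),\quad
y_p:=(\{p\},\emptyset),\quad z_0:=(\emptyset,\{f\}).
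\]
For $p\in P$, let $z_p$ be $(\emptyset,\{g_p\})$ if $p\in Q$, and
$(\emptyset,\emptyset)$ otherwise. Then $x_p=z_p$,
$o=(\emptyset,\emptyset)$ and $f\models s$. Hence $f\models t$, so some
$g$ satisfies all the $t_C$. For each $C\in\mathcal C$, this $g$ agrees
on $C$ with some $g_p$, where $p\in C\cap Q$. Therefore
$\{p\in Q\mid g(p)=1\}$ is a solution.
\end{proof}

\section{Conclusions and further directions}
\label{sec:concl}

\subsection*{Comparison with algebraic logic}
Imieli\'nski and Lipski \cite{IL} embedded Codd's algebra into
cylindric set algebras, and so brought the negative results on finite
axiomatizability into database theory. Two ways around such results are
known in algebraic logic, and we have borrowed from both. Tarski proved
that relation algebras with pairing are representable \cite{TG}. Sain
\cite{Sain}, continuing work of Craig \cite{Craig}, obtained a finite
algebraization of first-order logic without equality from a finitely
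presented semigroup of substitutions. Our equations for $\pi$ and
$\Delta$ follow Lawvere's treatment of quantifiers and equality
\cite{Law}, and Lemma~\ref{lem:existence} is a Henkin construction.

The algebras of Tarski and Sain are Boolean, and their elements all
have the same arity. In ours, each element has its own header, and the
columns have to be recovered from the lattice of headers. We use no
complement and no universal relation. This is why the finite tables
form a subalgebra, and why they can generate the variety.
Theorem~\ref{thm:notvariety} has an analogue for algebras of binary
relations with composition, converse, intersection and identity, due to
Andr\'eka and Bredikhin \cite{AB}.

\subsection*{Comparison with other calculi of queries}
Yannakakis and Papadimitriou \cite{YP} already used copies of
attributes to obtain complete axiom schemes for projection and join.
Conjunctive queries have been axiomatized by string diagrams
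\cite{BSS}, with infinitely many sorts, and by orbital semilattices
\cite{KS}, with infinitely many operations. The system $\Ax$ has one
sort, finitely many operations and finitely many equations. A single
derivation in it proves an equivalence for all schemas at once.

\subsection*{Further questions}
A derivation of a lattice equation from $\Ax$ may pass through terms
with renamings; we have not given a basis written in the lattice
signature alone. It would be useful to know how deep the renamings in
such a derivation must be. The equational theory of $\Tab$ is
decidable, since we can enumerate both the derivations from $\Ax$ and
the finite counterexamples, but we do not know its complexity. The
argument of Section~\ref{sec:complexity} does not carry over as it
stands, because $\Delta^nx$ has $2^n$ copies of each column of $x$.
Finally, two unary operations added to $(\land,\vee,H)$ turn the
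representable algebras into a finitely based variety, while with none
they are not a variety. We do not know whether a single unary operation
can suffice.

\end{document}
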